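\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\setminus\smallsetminus
\def\Sch{\mathop{\rm Sch}\nolimits}
\def\Fr{\mathop{\rm Fr}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\Comm{\mathop{\rm Comm}\nolimits}
\def\Gal{\mathop{\rm Gal}\nolimits}
\def\gr{\mathop{\rm gr}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Fm}{{\mathfrak m}}
\newcommand{\sa}{{\mathsf a}}
\newcommand{\sB}{{\mathsf b}}
\newcommand{\sC}{{\mathsf c}}
\newcommand{\sz}{{\mathsf z}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\def\Eq{\setcounter{equation}{\value{Thm}}\addtocounter{Thm}{1}}
\numberwithin{equation}{section}
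\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\newenvironment{Proofof}[1]{\noindent{\bf Proof of #1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{A Neukirch-Uchida Theorem\\ for Random Schur $\sigma$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. In the heuristic of Boston-Bush-Hajir and Pink-Rubio, the Galois group of the $p$-class field tower of an imaginary quadratic field is modeled by a random Schur $\sigma$-group~$G$. This group is infinite when its rank $d$ is at least~$3$.

We prove that almost every such group with generic triple Massey products satisfies the Neukirch-Uchida theorem, in its strong form for homomorphisms: every homomorphism with open image between open subgroups of $G\rtimes\{1,\sigma\}$ is a conjugation. We also prove that almost surely every proper closed subgroup generated by at most $d$ elements is free. In particular any two non-commuting elements generate a free pro-$p$-group, and the only non-trivial endomorphisms of $G$ are the inner automorphisms and their composites with~$\sigma$. The hypothesis on Massey products is Vogel's transversality condition, and we show that for fixed $d\ge3$ it holds with probability $1-O(1/p)$.
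\end{abstract}

\tableofcontents

\section{Introduction}
\label{Intro}

Fix an odd prime~$p$. For an imaginary quadratic field $K$ let $K_p$ be the top of its $p$-class field tower and put $G_K:=\Gal(K_p/K)$. Complex conjugation $\sigma$ makes $G_K$ a Schur $\sigma$-group in the sense of Koch-Venkov \cite{KV}, and $\Gal(K_p/\BQ)$ is the group $\hat G_K$, where we write
$$\hat G\ :=\ G\rtimes\{1,\sigma\}$$
for any group $G$ with an action of~$\sigma$. Boston-Bush-Hajir \cite{BBH} proposed that $G_K$ behaves like the quotient of a free pro-$p$-group on $d$ odd generators by $d$ random odd relations, and Liu-Wood-Zureick-Brown \cite{LWZB} developed a much more general model. Pink-Rubio \cite{PR} turned the proposal into a probability measure $\mu_\infty$ on a space $\Sch$ of possibly infinite groups. One can therefore ask what the Galois group of a typical infinite class field tower looks like.

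For rank $d=2$ the main issue is whether the group is finite; see Pink \cite{Pink}, Ahlqvist-Pink \cite{AP} and Luo \cite{Luo}. For $d\ge3$ it is always infinite by \cite{KV}. Almost surely all its open subgroups have finite abelianization by \cite[Thm.\,11.4]{PR}. Vogel \cite{Vogel} recently found a condition on triple Massey products, called \emph{transversality}, which forces the group to be mild and hence of cohomological dimension~$2$. He verified it for $206$ of the $207$ imaginary quadratic fields of absolute discriminant below $2^{30}$ whose $5$-class rank or $7$-class rank is at least~$3$. Mildness determines the graded algebra of the group. It does not determine the automorphisms or the subgroups, which depend on the relations to infinite precision. These are the subject of the present article.

\medskip
We first show that transversality is the typical case. Among Schur $\sigma$-groups of fixed rank $d\ge3$ it has positive probability for every~$p$, and probability $1-O(1/p)$ as $p$ grows (Proposition \ref{Generic}).

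Our main result is that almost every transverse group $G$ satisfies the theorem of Neukirch and Uchida. More precisely, by Theorem \ref{Rigid} \emph{every homomorphism from an open subgroup of $\hat G$ onto an open subgroup of $\hat G$ is conjugation by a unique element of~$\hat G$}. Thus
$$\Aut(G)\ =\ \Comm(G)\ =\ \hat G,$$
where $\Comm(G)$ is the abstract commensurator as in \cite{BEW}. In the language of fields, the group of the tower over any one layer determines the Galois group over~$\BQ$, and two layers have isomorphic tower groups only if they are isomorphic fields.

The classical theorem concerns absolute Galois groups of number fields (see \cite[\S12.2]{NSW}), and a proof of Uchida's conjecture on open homomorphisms appears in the recent preprint \cite{OpenAI}. There are variants for smaller Galois groups, for instance by Ivanov \cite{Ivanov}, Shimizu \cite{Shimizu} and Karshon-Shusterman \cite{KS}. These allow ramification at infinitely many primes and proceed by recognizing local data in the Galois group. In a class field tower the Galois group is finitely generated and all decomposition groups over $K$ are procyclic, so that approach is not available. Here rigidity has a different source, namely that there are as many relations as generators.

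\medskip
Our second result concerns subgroups. By Theorem \ref{Free}, in almost every transverse group \emph{every finitely generated closed subgroup whose growth rate is smaller than that of $G$ is free}. This includes every proper closed subgroup generated by at most $d$ elements. It yields a strong form of the Tits alternative: any two elements generate either a procyclic group or a free pro-$p$-group of rank~$2$. Moreover, centralizers of non-trivial elements are procyclic, and every non-trivial endomorphism of $G$ is conjugation by an element of~$\hat G$ (Corollary \ref{FreeCor}).

Both results have models among generic finitely presented discrete groups, in work of Arzhantseva-Ol'shanskii \cite{AO} on subgroups and of Kapovich-Schupp-Shpilrain \cite{KSS} on isomorphisms. Those rest on small cancellation theory, which does not apply to pro-$p$ relations. A further difficulty here is that a pro-$p$-group has uncountably many finitely generated subgroups and uncountably many candidates for automorphisms, all of which must be treated outside one set of measure zero.

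\medskip
Our method is to impose a few auxiliary relations, which define a quotient $E$ of $G$ that is again mild, and to condition on~$E$. The original relations then remain random inside the normal closure of the auxiliary ones. For the first result we show that a homomorphism that is not a conjugation produces a map to $E$ that is nearly independent of the given one, and that the expected number of such maps is too small. For the second we use that the relation module of $E$ grows faster than $E$ itself, so that a relation in a subgroup imposes more conditions than there are subgroups to choose from.

The limits of these results should be clear. They hold almost surely and so prove nothing about an individual field, and we do not prove the heuristic itself. The proofs work for a class of \emph{admissible} presentations that contains the transverse ones, but this class does not exhaust the infinite Schur $\sigma$-groups.

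\medskip
Sections \ref{Words} and \ref{PPG} collect facts about words and about pro-$p$-groups. The next three sections are deterministic: Section \ref{Adm} introduces admissible presentations, Section \ref{Normal} studies their normal subgroups, and Section \ref{Pairs} shows how auxiliary relations distinguish two homomorphisms. Randomness enters in Section \ref{Random}. The two main theorems are proved in Sections \ref{Open} and~\ref{FreeSec}, and Section \ref{pTG} returns to number fields.

\section{Words}
\label{Words}

Fix $d\ge2$ and a totally ordered alphabet of $d$ letters, with largest letter $\sa$ and smallest letter~$\sz$. The length of a word $u$ is denoted $|u|$, and words of equal length are ordered lexicographically. Recall that two words commute only if they are powers of a common word. Given a set of words~$\Omega$, we call a word \emph{reduced} if it has no subword in~$\Omega$.

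\begin{Def}\label{AdmSet}
A non-empty finite set $\Omega$ of words of length $\ge3$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] no word in $\Omega$ is a subword of another, and no non-empty proper prefix of a word in $\Omega$ is a suffix of a word in~$\Omega$;
\item[(b)] no word in $\Omega$ ends with $\sa$ or begins with~$\sz$; and
\item[(c)] there is a word $\kappa$ such that $\sa^m\kappa\sz^m$ is reduced for all~$m$.
\end{enumerate}
\end{Def}

Fix such a set and let $\ell$ be the maximal length of its elements. We may assume that $\kappa$ begins with a letter different from~$\sa$. Condition (b) implies:
\Eq\begin{equation}\label{Glue}
\hbox{If $u$ and $v$ are reduced, and $u$ ends with $\sz^\ell$ or $v$ begins with $\sa^\ell$, then $uv$ is reduced.}
\end{equation}
Put $P(t):=1-dt+\sum_{\omega\in\Omega}t^{|\omega|}$.

\begin{Prop}\label{Growth}
\begin{enumerate}
\item[(a)] The generating series of the reduced words is $1/P(t)$.
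\item[(b)] There is $\lambda>1$ such that the number of reduced words of length $n$ is asymptotic to a positive constant times~$\lambda^n$. The number $1/\lambda$ is a simple root of~$P$, and all other complex roots have larger absolute value.
\item[(c)] For every non-empty reduced word $u$ there is $\nu<\lambda$ such that the number of reduced words of length $n$ not containing $u$ is $O(\nu^n)$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Let $h$ be the generating series. By \ref{AdmSet} (a), the words obtained by appending a letter to a reduced word are the non-empty reduced words and the words $v\omega$ with $v$ reduced and $\omega\in\Omega$, each occurring once. Thus $dt\cdot h=h-1+h\sum t^{|\omega|}$, which is (a).

For the rest take $j\ge\max(\ell,|u|)$ and form the usual directed graph whose vertices and edges are the reduced words of length $j-1$ and~$j$. Its paths correspond to the reduced words of length $\ge j-1$. It is strongly connected, because $v\sa^\ell\kappa\sz^\ell v'$ is reduced for all reduced $v,v'$ by \eqref{Glue}. It has the loop $\sa^j$ and more than one vertex. So (b) follows from the Perron-Frobenius theorem. Deleting the edge $u\sa^{j-|u|}$ strictly lowers the spectral radius (see \cite[\S4.4]{LM}), which gives (c).
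\end{Proof}

For $i\ge1$ put $\kappa_i:=\kappa\,\sz^{\ell+i}\sa^\ell\kappa\,\sz^\ell$.

\begin{Lem}\label{NewWords}
For any $m_1,\ldots,m_s>|\kappa_s|$ the words $\omega_i:=\sa^{m_i}\kappa_i$ are distinct and reduced, and $\Omega\cup\{\omega_1,\ldots,\omega_s\}$ is admissible.
\end{Lem}

\begin{Proof}
Each $\omega_i$ is reduced by \eqref{Glue}. It is longer than~$\ell$, begins with $\sa^\ell$ and ends with~$\sz^\ell$, so by \ref{AdmSet} (b) it does not overlap any word of~$\Omega$. Suppose that $\omega_i$ is a subword of~$\omega_j$, or that a non-empty prefix of $\omega_i$ is a suffix of~$\omega_j$. The common part contains a letter other than~$\sa$, so it contains $\sa^{m_i}$ and the first letter of~$\kappa_i$. Since $m_i>|\kappa_j|$, the words $\kappa_i$ and $\kappa_j$ must then start at the same place. Thus one is a prefix of the other, which forces $i=j$ and the overlap to be the whole word. In the same way, an occurrence of $\omega_i$ in $\sa^m\kappa\sz^m$ would make $\kappa_i$ a prefix of $\kappa\sz^m$, which it is not.
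\end{Proof}

\section{Pro-$p$-groups}
\label{PPG}

Subgroups and ideals are always closed, homomorphisms are continuous, and homology has coefficients in~$\BF_p$. A homomorphism is called \emph{open} if its image is open. We write $\Fr(G)$ for the Frattini subgroup of a pro-$p$-group~$G$, and $\Lambda_G:=\BF_p[[G]]$ for its completed group algebra, with augmentation ideal~$\Fm_G$.

Let $G$ be finitely generated. Its Zassenhaus filtration is $D_n(G)=G\cap(1+\Fm_G^n)$. A non-zero element of $\Lambda_G$ has a degree and an initial form in $\gr\Lambda_G:=\bigoplus\Fm_G^n/\Fm_G^{n+1}$. By the degree and the initial form of $g\in G\setminus\{1\}$ we mean those of $g-1$. For a subgroup $S<G$ put
$$b_n(S)\ :=\ \dim_{\BF_p}\bigl(S\cap D_n(G)\bigr)/\bigl(S\cap D_{n+1}(G)\bigr).$$
Let $h_S(t)$ be the Hilbert series of $\Lambda_S$ for the filtration induced from~$\Lambda_G$, and $h_{S\backslash G}(t)$ that of $\Lambda_G/\Fm_S\Lambda_G$ for the quotient filtration.

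Choose elements $g_i\in G$ that represent a homogeneous basis of $\bigoplus D_n(G)/D_{n+1}(G)$. By the theorem of Jennings and Quillen (see \cite[Ch.\,11--12]{DDMS}), the ordered monomials $\prod(g_i-1)^{e_i}$ with $0\le e_i<p$ represent a homogeneous basis of $\gr\Lambda_G$, for any ordering of the~$g_i$. Listing first a corresponding basis for~$S$, and letting $\xi$ run through the monomials in the remaining~$g_i$, we obtain
\Eq\begin{equation}\label{PBW}
\Lambda_G\ =\ \prod_\xi\Lambda_S\,\xi\qquad\hbox{and}\qquad
\Fm_G^n\ =\ \prod_\xi\bigl(\Lambda_S\cap\Fm_G^{n-\deg\xi}\bigr)\,\xi.
\end{equation}
In particular
\Eq\begin{equation}\label{Jennings}
h_G\ =\ h_S\cdot h_{S\backslash G}\qquad\hbox{and}\qquad
h_{S\backslash G}(t)\ =\ \prod_{n\ge1}\Bigl(\frac{1-t^{pn}}{1-t^n}\Bigr)^{b_n(G)-b_n(S)}.
\end{equation}

\medskip
For any normal subgroup $R$ of a free pro-$p$-group $T$, the five term sequence gives a functorial exact sequence
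\Eq\begin{equation}\label{Hopf}
0\longrightarrow H_2(T/R)\longrightarrow R/\Fr(R)[T,R]\longrightarrow T/\Fr(T).
\end{equation}
Also, every finite $p$-group $S$ with $k$ generators satisfies
\Eq\begin{equation}\label{H2}
\dim H_2(S)\ \le\ (k+1)\log_p|S|.
\end{equation}
Indeed, by the Hochschild-Serre spectral sequence each step in a chief series adds at most $k+1$ to this dimension.

\medskip
Now let $\sigma$ act on a pro-$p$-group~$G$, with $\sigma^2=1$. As in \cite{PR} an element is \emph{even} if $\sigma$ fixes it and \emph{odd} if $\sigma$ inverts it, and these elements form the subsets $G^+$ and~$G^-$. We use the following facts from \cite[Props.\,3.4, 3.5, 4.1, 4.2]{PR}.

\begin{Prop}\label{Parity}
Multiplication is a homeomorphism $G^+\times G^-\to G$. For any $\sigma$-invariant normal subgroup $N$ the maps $G^\pm\to(G/N)^\pm$ are surjective, and if $G$ is finite, all their fibers have cardinality $|N^\pm|$.
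\end{Prop}

\section{Admissible presentations}
\label{Adm}

Let $F$ be the free pro-$p$-group on odd generators $x_1,\ldots,x_d$. Then $\gr\Lambda_F$ is the tensor algebra of $V:=F/\Fr(F)$, and $\sigma$ acts in degree $n$ by $(-1)^n$.

A \emph{frame} is an ordered basis of $V\otimes\BF$ for a finite field $\BF\supset\BF_p$, viewed as an alphabet, such that the hyperplane $Y$ spanned by the letters other than $\sa$ is not defined over a proper subfield of~$\BF$. The \emph{leading word} of a non-zero homogeneous tensor is the largest word occurring in it.

\begin{Def}\label{AdmDef}
A tuple $r=(r_1,\ldots,r_m)$ of non-trivial elements of $F^+\cup F^-$ is \emph{admissible} if, for some frame, the $\BF$-span of their initial forms has a basis of $m$ homogeneous elements whose leading words are distinct and form an admissible set~$\Omega$.
\end{Def}

This depends only on the initial forms. Until the end of Section \ref{Pairs} we fix such a tuple, frame and set. Let $R$ be the normal closure of the $r_i$ and put $G:=F/R$. We call the number $\lambda$ from Proposition \ref{Growth} the \emph{growth rate} of~$G$. The next proposition belongs to the theory of mild groups of Anick \cite{Anick}, Labute \cite{Labute}, Forr\'e \cite{Forre} and G\"artner \cite{Gaertner}; we include the short proof.

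\begin{Prop}\label{Mild}
\begin{enumerate}
\item[(a)] The reduced words form a basis of $(\gr\Lambda_G)\otimes\BF$, and $h_G=1/P$.
\item[(b)] The $\Lambda_G$-module $R/\Fr(R)$ is free with basis $r_1,\ldots,r_m$. The $i$-th coordinate of any element of $R\cap D_n(F)$ lies in $\Fm_G^{n-\deg r_i}$. The group $G$ is torsion free.
\item[(c)] We have $b_n(G)\sim\lambda^n/n$ for $n\to\infty$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Let $A$ be the quotient of $\gr\Lambda_F$ by the ideal generated by the initial forms. It surjects onto $\gr\Lambda_G$. In $A\otimes\BF$ every word is a linear combination of reduced words that are not larger, so $h_G\le1/P$ coefficientwise. On the other hand, Fox derivatives identify $R/\Fr(R)$ with the kernel of $\Lambda_G^d\to\Fm_G$ (see \cite[\S5.6]{NSW}), which gives an exact sequence
$$\Lambda_G^m\stackrel{J}{\longrightarrow}\Lambda_G^d\longrightarrow\Fm_G\longrightarrow0.$$
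It respects the filtrations if we put the basis vectors in the degrees $\deg r_i$ and~$1$. Counting dimensions yields the Golod-Shafarevich inequality $P(t)h_G(t)\ge1$ for small $t>0$. Hence $h_G=1/P$ and $A=\gr\Lambda_G$, proving (a).

The associated graded sequence is the analogous exact sequence for the presentation of~$A$. Since $h_G=1/P$, its first map $\gr J$ is injective. Thus $J$ is injective and preserves degrees exactly. As the Fox derivatives of an element of $D_n(F)$ have degree $\ge n-1$, this gives the first two statements of (b). It also shows that $G$ has cohomological dimension $\le2$, which gives the third.

Finally, taking logarithmic derivatives in \eqref{Jennings} for $S=1$ shows that
$$\sum_{j|n}j\,b_j(G)-\sum_{pj|n}pj\,b_j(G)$$
is the sum of the $n$-th powers of the inverse roots of~$P$. Since $b_j(G)=O(\lambda^j)$, Proposition \ref{Growth} (b) implies (c).
\end{Proof}

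By (a), every non-zero element of $\Lambda_G$ and every non-trivial element of $G$ has a \emph{leading word}, namely the largest reduced word occurring in its initial form. If $f$ and $f'$ have leading words $u$ and $u'$, and $uu'$ is reduced, then $ff'$ has the leading word~$uu'$. For $g,g'\in G$ with leading words $u,u'$ we deduce:
\Eq\begin{equation}\label{Comm}
\hbox{If $uu'$ and $u'u$ are reduced and distinct, the larger is the leading word of $[g,g']$.}
\end{equation}

\begin{Prop}\label{Extend}
For every $s\ge1$ and all sufficiently large $n_1,\ldots,n_s$ there are $w_1,\ldots,w_s\in F$, depending only on the frame and on~$\Omega$, with the following properties. Each $w_i$ has degree $n_i$ and the same parity as~$n_i$, its initial form has a leading word $\sa^{m_i}\kappa_i$ as in Lemma \ref{NewWords}, and the tuple $(r,w_1,\ldots,w_s)$ is admissible.
\end{Prop}

\begin{Proof}
Put $j:=|\kappa_s|+1$. The word $\sa^j\kappa_i$ is larger than all its proper cyclic permutations. It is therefore the leading word of a homogeneous Lie polynomial $v_0$ over~$\BF$ (see \cite[Thm.\,5.1]{Reutenauer}, with the order reversed). For any $h\in(V\otimes\BF)\setminus Y$, the operator $\ad h$ changes a leading word $\sa^n\kappa_i$ into $\sa^{n+1}\kappa_i$. For every $\gamma\ne1$ in $\Gal(\BF/\BF_p)$ we can choose $h_\gamma\in\gamma^{-1}(Y)\setminus Y$ by the definition of a frame. Put
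$$v\ :=\ (\ad\sa)^{n}\,\Bigl(\prod_{\gamma\ne1}(\ad h_\gamma)^{j}\Bigr)(v_0),$$
with $n$ chosen so that $v$ has degree~$n_i$. Its leading word has the form $\sa^{m_i}\kappa_i$. For $\gamma\ne1$, every word in $\gamma(v)$ contains at least $j>|\kappa_i|$ letters other than~$\sa$, and is thus smaller than $\sa^{m_i}\kappa_i$. So $\sum_\gamma\gamma(v)$ is a Lie polynomial over $\BF_p$ with the same leading word as~$v$. It is the initial form of some $w_i\in D_{n_i}(F)$, which by Proposition \ref{Parity} can be chosen with the parity of~$n_i$. Lemma \ref{NewWords} finishes the proof.
\end{Proof}

We call these $w_i$, and their images in~$G$, \emph{auxiliary elements}. Any open subgroup contains all auxiliary elements of large degree. By \eqref{Glue}, the leading word $\omega$ of an auxiliary element has the property that $u\omega u'$ is reduced for all reduced $u$ and~$u'$.

\section{Normal subgroups}
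\label{Normal}

We call a subgroup of $G$ \emph{almost normal} if its normalizer is open. Part (c) below is the analogue for $G$ of the property called growth tightness in geometric group theory.

\begin{Prop}\label{Tight}
\begin{enumerate}
\item[(a)] For every open subgroup $U<G$ there is $e$ such that, for all~$n$, any $g\in G$ with $[g,U]\subset D_n(G)$ lies in $D_{n-e}(G)$. The centralizer of $U$ in $\hat G$ is trivial.
\item[(b)] Any non-trivial almost normal subgroups $M,M'$ satisfy $[M,M']\ne1$.
\item[(c)] For any non-trivial almost normal subgroup $M$ there is $\nu<\lambda$ such that $$\log_p\,[G:MD_n(G)]\ =\ O(\nu^n).$$
\end{enumerate}
\end{Prop}

\begin{Proof}
For (a) we may assume that $U$ is normal in~$\hat G$. Choose auxiliary elements $w_1,w_2\in U$ of the same degree $e$ with leading words $\omega_1\ne\omega_2$. The leading word $u$ of an element $g\ne1$ cannot commute with both, because both would then be prefixes of a power of~$u$. By \eqref{Comm} some $[g,w_i]$ thus has degree exactly $|u|+e$, which proves the first statement. In particular the centralizer of $U$ in $\hat G$ is a normal subgroup that meets $G$ trivially, so it centralizes~$G$. As every element of $G\sigma$ acts by $-1$ on $G/\Fr(G)$, it is trivial.

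For (b) take non-trivial elements $g\in M$ and $g'\in M'$ with leading words $u$ and~$u'$. Choose auxiliary elements $w'$ and $w$ in the normalizer of $M$ with leading words $\omega'$ and $\omega=\sa^j\kappa_1$, where $j>|u|+|u'|+|\omega'|+|\kappa_1|$. As $\omega$ is longer than $u$ and not a proper power, it does not commute with~$u$. By \eqref{Comm} the leading word $\alpha$ of $[g,w]$ is the larger of $\omega u$ and~$u\omega$, so it begins with~$\sa^j$. Since $\omega'\alpha$ does not begin with~$\sa^j$, the element $[[g,w],w']\in M$ has the leading word $\beta:=\alpha\omega'$. This word begins with~$\sa^j$, ends with $\sz^\ell$ and has length $<2j$, so it is not a proper power. Hence $\beta u'$ and $u'\beta$ are reduced and distinct, and (b) follows from \eqref{Comm}.

For (c) choose an open normal subgroup $U$ of $G$ that normalizes~$M$. As $G$ is torsion free, we may replace $M$ by $M\cap U$. Then $\Fm_M\Lambda_U$ is a non-zero two-sided ideal of~$\Lambda_U$. For non-zero $f,f'\in\Lambda_U$ and an auxiliary element $w\in U$, leading words show that $f(w-1)f'\ne0$. Therefore the intersection $\mathfrak c$ of the finitely many $G$-conjugates of $\Fm_M\Lambda_U$ is non-zero, and ${\mathfrak c}\Lambda_G$ is a two-sided ideal of $\Lambda_G$ contained in $\Fm_M\Lambda_G$. Let $u$ be the leading word of a non-zero element of~$\mathfrak c$. Then the $n$-th coefficient of $h_{M\backslash G}$ is at most the number of reduced words of length $n$ not containing~$u$. By \eqref{Jennings} it is at least $b_n(G)-b_n(M)$. Now apply Proposition \ref{Growth} (c) and sum over~$n$.
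\end{Proof}

\begin{Cor}\label{Agree}
Two open homomorphisms from a profinite group to $\hat G$ that agree on an open subgroup are equal.
\end{Cor}

\begin{Proof}
If $\psi$ and $\psi'$ agree on an open normal subgroup~$U$, then $\psi(g)^{-1}\psi'(g)$ centralizes the open subgroup $\psi(U)$ for every~$g$.
\end{Proof}

\section{Pairs of homomorphisms}
\label{Pairs}

Write any $y\in F$ as $y=y^+y^-$ with $y^\pm\in F^\pm$. Let $N_y$ be the normal closure of $y^+$ and $y^-$ in~$F$, which is also the normal closure of $y$ in~$\hat F$, and let $\bar N_y$ be its image in~$G$. We call $y$ \emph{admissible} if the tuple $(r,y^+,y^-)$ is admissible. This is an open condition, and by Proposition \ref{Extend} every $D_j(F)$ contains admissible elements.

The next proposition says that a general such $y$ tells two given homomorphisms apart. Relation modules are used in a similar way in the study of normal automorphisms, compare Jarden-Ritter \cite{JR}.

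\begin{Prop}\label{Separate}
Let $U<G$ be open, and let $\psi,\psi'\colon U\to G$ be open homomorphisms that are not conjugate under~$\hat G$. Then for all large~$j$, the set ${\cal Y}$ of admissible $y\in D_j(F)$ with
\Eq\begin{equation}\label{Incl}
\psi'(\psi^{-1}(\bar N_y))\ \subset\ \bar N_y
\end{equation}
is nowhere dense in~$F$.
\end{Prop}

\begin{Proof}
Abbreviate $D_n:=D_n(G)$. For large $j$ we have $D_j\subset\psi(U)$, and by compactness $\psi$ and $\psi'$ are not conjugate modulo~$D_j$. Fix such a~$j$.

First we show that \eqref{Incl} is a closed condition on $y\in D_j(F)$. For any $n$ there is $n'\ge n$ with $D_{n'}\subset\psi(\psi'^{-1}(D_n))$. If $y$ satisfies \eqref{Incl} and $y'\equiv y$ modulo $D_{n'}(F)$, then $\psi^{-1}(\bar N_{y'})\subset\psi^{-1}(\bar N_y)\,\psi'^{-1}(D_n)$, and so $y'$ satisfies \eqref{Incl} modulo~$D_n$. As $n$ is arbitrary, the condition passes to limits.

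If the proposition fails, ${\cal Y}$ therefore contains a coset $y_0D_{j'}(F)$ with $j'\ge j$. By Proposition \ref{Extend} we can choose $y_1\in D_{j'}(F)$ such that $(r,y_0^+,y_0^-,y_1^+,y_1^-)$ is admissible. Put $N:=\bar N_{y_0}\bar N_{y_1}$ and $E:=G/N$. By Proposition \ref{Mild} (b), the $\Lambda_E$-module $N/\Fr(N)$ is free on the four elements~$y_i^\pm$. It is therefore a free module over $\BF_p[[\hat E]]$ with basis $y_0,y_1$. Let $\theta_0,\theta_1\colon N\to\BF_p[[\hat E]]$ be the coordinates. Choose $g_0\in U$ such that $\psi(g_0)$ is the image of~$y_0$. Then $\psi'(g_0)\in\bar N_{y_0}$, and we put
$$u\ :=\ \theta_0(\psi'(g_0)).$$

Consider any $b\in B:=\psi^{-1}(\bar N_{y_1})$. Then $\psi(g_0b)$ is the image of some $y\in y_0N_{y_1}\subset{\cal Y}$. Thus $\psi'(g_0b)$ lies in $\bar N_y\subset N$, and its coordinate vector is a left multiple of the vector $(1,\theta_1(\psi b))$ of~$y$. This means that $\psi'(b)\in N$ and
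$$\theta_1(\psi'b)\ =\ \bigl(u+\theta_0(\psi'b)\bigr)\cdot\theta_1(\psi b).$$
Subtracting the same equation for $b^{-1}$ and dividing by $2$ we find that
\Eq\begin{equation}\label{Scalar}
\theta_1(\psi'b)\ =\ u\cdot\theta_1(\psi b).
\end{equation}
Apply this to $gbg^{-1}$, where $g\in U$ and $\psi(b)$ is the image of~$y_1$. It follows that in $\BF_p[[\hat E]]$ we have
\Eq\begin{equation}\label{Intertwine}
\psi'(g)\cdot u\ =\ u\cdot\psi(g)\qquad\hbox{for all }g\in U.
\end{equation}

Next we claim that $u\ne0$. Let $\Gamma$ be a finite quotient of~$\hat E$. For large $n\ge j'$ the map $\theta_1$ induces a surjection $\bar\theta\colon ND_n\to\BF_p[\Gamma]$ that is trivial on~$D_n$. The group $X:=\psi^{-1}(ND_n)$ is the product of $\psi^{-1}(\bar N_{y_0})$ and $\psi^{-1}(D_n)$ and~$B$. Since $y_0D_n(F)\subset{\cal Y}$, the homomorphism $\psi'$ maps the first two factors into $\bar N_{y_0}D_n$, where $\bar\theta$ vanishes. With \eqref{Scalar} we get $\psi'(X)\subset ND_n$ and $\bar\theta(\psi'(X))\subset u\,\BF_p[\Gamma]$. On the other hand
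$$[G:\psi'(X)]\ \le\ [G:\psi'(U)]\cdot[U:X]\ \le\ [G:\psi'(U)]\cdot[G:ND_n].$$
So $u\,\BF_p[\Gamma]$ has index at most $[G:\psi'(U)]$ in $\BF_p[\Gamma]$. As $E$ is infinite, the claim follows.

By \eqref{Intertwine} we can now view $u$ as a non-zero $\BF_p$-valued measure on $\hat E$ that is invariant under the action $h\mapsto\psi'(g)h\psi(g)^{-1}$ of~$U$. Choose a coset $C$ of some $D_n(E)$ of non-zero measure, and let $U_1$ be its stabilizer, which is open in~$U$. For every $n'\ge n$ the orbits of $U_1$ on $C/D_{n'}(E)$ have $p$-power length, so at least one of them is a fixed point. By compactness $U_1$ fixes some $h\in C$. Thus $\psi'$ and $h\psi h^{-1}$ agree modulo $N$ on~$U_1$, and hence on $U$ by Corollary \ref{Agree} for~$E$. Since $N\subset D_j$, this contradicts the choice of~$j$.
\end{Proof}

\section{Random relations}
\label{Random}

From now on $r=(r_1,\ldots,r_d)$ varies in $(\Fr(F)^-)^d$, which carries the normalized Haar measure from \cite[\S4]{PR}, and $G=F/R$ is the group it defines. By \cite[Thm.\,9.7]{PR} the distribution of $G$ is the measure $\mu_\infty$ conditioned on the set $\Sch_d$ of groups of rank~$d$. Odd elements of $\Fr(F)$ lie in $D_3(F)$. Let ${\cal R}\subset V^{\otimes3}$ be the span of the cubic parts of the~$r_i$.

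\begin{Def}\label{TransDef}
Let $d\ge3$. We call $G$ \emph{transverse} if there is a basis $\sa>\sB>\ldots>\sz$ of $V\otimes\BF$, for some finite field~$\BF$, such that the leading words of the non-zero elements of ${\cal R}\otimes\BF$ are the $d-2$ words $\sa\sa\sC$ with $\sC<\sB$ together with two words $\sa\sB\sC$ with $\sC\ne\sa$.
\end{Def}

This property depends only on $G/D_4(G)$. It is the shape of the relations that Vogel derives from his transversality criterion on Massey products in \cite[Thm.\,B]{Vogel} and the discussion following it.

\begin{Prop}\label{Generic}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] If $G$ is transverse, then $r$ is admissible.
\item[(b)] The probability that $G$ is transverse is positive, and it is at least $1-C_d/p$ for a constant $C_d$ depending only on~$d$.
\end{enumerate}
\end{Prop}

\begin{Proof}
The words in Definition \ref{TransDef} form an admissible set with $\kappa=\sB\sa$. For (a) it remains to choose the basis as a frame. Let $\chi$ be a linear form whose kernel is the span $Y$ of the letters other than~$\sa$. The condition on leading words implies that $\chi\otimes\chi\otimes1$ maps ${\cal R}\otimes\BF$ onto a hyperplane $Y'$ of~$Y$ with a kernel of dimension~$2$, and that $\chi\otimes\eta\otimes1$ maps this kernel injectively into~$Y$, where $\eta$ is any linear form that cuts out $Y'$ in~$Y$. Conversely, if $Y$ has these properties, then any basis adapted to the flag $Y'\subset Y$ is as in Definition \ref{TransDef}. We can choose such a basis over the field of definition of~$Y$, proving (a).

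For (b), the relations with the cubic parts $[\sa,[\sa,\sC]]$ for $\sC<\sB$ and $[[\sa,\sB],\sB]$ and $[[\sa,\sB],\sz]$ show that the probability is positive. For $p>3$ the tuple of cubic parts is uniformly distributed in $L_3^d$, where $L_3$ is the space of cubic Lie polynomials. Consider this space over~$\bar\BQ$. The flags $\langle\chi\rangle\subset\langle\chi,\eta\rangle$ in the dual of $V$ form an irreducible projective variety of dimension $2d-3\ge d$, embedded by $\chi\otimes(\chi\wedge\eta)$. For $\rho\in L_3$ the value $\rho(\chi,\chi,\eta)$ is a linear form in this tensor. Hence any $\rho_1,\ldots,\rho_d$ have a common zero. The pairs consisting of a flag and a tuple vanishing at it form a vector bundle over the flag variety. This is therefore an irreducible variety that maps onto~$L_3^d$.

On this variety we also have $\rho_i(\chi,\chi,\chi)=0$ and $\rho_i(\chi,\eta,\chi)=-2\rho_i(\chi,\chi,\eta)=0$. So the leading words are as in Definition \ref{TransDef} as soon as the vectors $\rho_i(\chi,\chi,\cdot)$ span a space of dimension $d-2$ and the $d$ pairs $(\rho_i(\chi,\chi,\cdot),\rho_i(\chi,\eta,\cdot))$ are linearly independent. This is an open condition, and it holds in the above example. Thus there is a non-zero polynomial $\Delta$ over $\BZ$ such that every tuple with $\Delta\ne0$ has such a flag. That is a first order statement about the field~$\bar\BQ$, so it also holds over $\bar\BF_p$ for all large~$p$. Finally, for large $p$ the polynomial $\Delta$ vanishes on a proportion at most $\deg(\Delta)/p$ of the points over~$\BF_p$.
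\end{Proof}

A \emph{box} is the set of all tuples $r$ with the same initial forms as a given admissible tuple. The admissible tuples form a countable union of boxes, so we can treat one box at a time.

\begin{Lem}\label{Cond}
Let $r$ be random in a box, and let $N$ be a $\sigma$-invariant normal subgroup of $F$ that lies in $D_j(F)$ for some $j$ larger than all $\deg r_i$. Condition on the classes of the $r_i$ modulo~$N$. Then for any $\sigma$-equivariant homomorphism $\Theta$ from $F$ to a finite $p$-group, the elements $\Theta(r_i)$ are independent, and each is uniformly distributed among the $|\Theta(N)^-|$ odd elements of the coset $\Theta(r_iN)$.
\end{Lem}

\begin{Proof}
Membership in the box depends only on $r$ modulo~$N$. For large~$n$, the image of $F$ in $F/ND_n(F)\times\Theta(F)$ is the fiber product over $\Theta(F)/\Theta(N)$. A Haar random odd element of $F$ is uniformly distributed in the odd part of this finite group. The lemma follows with Proposition \ref{Parity} by letting $n\to\infty$.
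\end{Proof}

\section{Open homomorphisms}
\label{Open}

\begin{Thm}\label{Rigid}
For almost every admissible tuple~$r$, and in particular for $\mu_\infty$-almost every transverse group~$G$, every open homomorphism from an open subgroup of $\hat G$ to $\hat G$ is conjugation by a unique element of~$\hat G$.
\end{Thm}

We first translate a failure of the theorem into a statement about finite groups. Fix a box and a countable dense subset of~$F$. Consider an admissible element $y$ of this subset whose degree exceeds all $\deg r_i$. The group $E:=G/\bar N_y$ depends only on $r$ modulo~$N_y$. Its growth rate $\lambda_E$ and the numbers $b_n(E)$ are constant on the box. Consider also integers $q,e\ge1$ and a rational number $\nu$ with $1<\nu<\lambda_E$. Put $E_n:=E/D_n(E)$, and let $B:=E_n^q$ be the evident normal subgroup of the wreath product $\hat E_n\wr S_q$. We call a homomorphism $\Theta\colon\hat F\to\hat E_n\wr S_q$ \emph{large} if
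\begin{enumerate}
\item[(i)] $\Theta(N_y)$ is a subgroup of $B$ of index at most $p^{\nu^n}$, and
\item[(ii)] the centralizer of $\Theta(\hat F)$ in $B$ is contained in $D_{n-e}(E_n)^q$.
\end{enumerate}

\begin{Lem}\label{LargeExists}
If the assertion of Theorem \ref{Rigid} fails for~$r$, there are $y,q,e,\nu$ such that for all sufficiently large $n$ some large homomorphism $\Theta$ satisfies $\Theta(r_1)=\ldots=\Theta(r_d)=1$.
\end{Lem}

\begin{Proof}
Uniqueness in the theorem holds by Proposition \ref{Tight} (a). By Corollary \ref{Agree} there is therefore an open normal subgroup $U$ of $\hat G$ contained in~$G$ and an open homomorphism $\phi\colon U\to G$ that is not a conjugation. Let $H$ be the set of $g\in\hat G$ for which there is $g'\in\hat G$ with $\phi(gug^{-1})=g'\phi(u)g'^{-1}$ for all $u\in U$. This is a subgroup containing~$U$. The element $g'$ is unique by Proposition \ref{Tight} (a), so $g\mapsto g'$ extends $\phi$ to a homomorphism $H\to\hat G$. Let $g_1,\ldots,g_q$ represent $\hat G/H$ and put $\psi_i(u):=\phi(g_i^{-1}ug_i)$. Induction from $H$ gives a homomorphism
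\Eq\begin{equation}\label{Induced}
\hat G\longrightarrow\hat G\wr S_q
\end{equation}
whose restriction to $U$ is $(\psi_1,\ldots,\psi_q)$. Let $\psi_0\colon U\to G$ be the inclusion. By construction no two of $\psi_0,\ldots,\psi_q$ are conjugate under~$\hat G$.

Apply Proposition \ref{Separate} to all ordered pairs of these. We obtain an admissible $y$ in the countable dense set, of large degree and with $\bar N_y\subset U$, such that none of the groups $K_i:=\psi_i^{-1}(\bar N_y)$ contains another. Let $\bar\psi_i\colon U\to E$ be the induced maps. For $j\ne i$ the group $\bar\psi_i(K_j)$ is then a non-trivial almost normal subgroup of~$E$. Taking iterated commutators and using Proposition \ref{Tight} (b) for~$E$, we see that the almost normal subgroup
$$M_i\ :=\ \bar\psi_i\Bigl(\,\bigcap_{0\le j\le q,\ j\ne i}K_j\Bigr)$$
is non-trivial. The image of $K_0=\bar N_y$ under $(\bar\psi_1,\ldots,\bar\psi_q)$ contains $M_1\times\ldots\times M_q$.

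Now let $\Theta$ be the homomorphism obtained from \eqref{Induced}. It kills the~$r_i$. It satisfies (i) for some $\nu$ and all large $n$ by Proposition \ref{Tight} (c), and it satisfies (ii) for some $e$ by Proposition \ref{Tight} (a), applied to the open subgroups $\bar\psi_i(U)$ of~$E$.
\end{Proof}

\begin{Lem}\label{LargeRare}
For fixed $y,q,e,\nu$, the probability that some large homomorphism kills all $r_i$ tends to $0$ for $n\to\infty$.
\end{Lem}

\begin{Proof}
Condition on $r$ modulo~$N_y$. This fixes $E$ and the set of large homomorphisms. The wreath product is the semidirect product of $B$ with $\{1,\sigma\}\wr S_q$. The number of homomorphisms from $\hat F$ to the latter group is finite and independent of~$n$, so it suffices to consider the $\Theta$ that lift one of them. Let $\varsigma\in\{1,\sigma\}\wr S_q$ be the corresponding image of~$\sigma$. Since $|B|$ is odd, any such $\Theta$ is conjugate under $B$ to one with $\Theta(\sigma)=\varsigma$, and conjugation by $B$ preserves all our conditions. Let ${\cal H}$ be the set of large lifts with $\Theta(\sigma)=\varsigma$, and let $\sigma$ act on the wreath product through conjugation by~$\varsigma$.

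If $\Theta_0\in{\cal H}$, any $\Theta\in{\cal H}$ is determined by the elements $\Theta(x_i)$, which are odd elements of the cosets $\Theta_0(x_i)B$ in the $p$-group $\Theta_0(F)B$. Thus $|{\cal H}|\le|B^-|^d$ by Proposition \ref{Parity}. For $\Theta\in{\cal H}$, that proposition and (i) give $|\Theta(N_y)^-|\ge|B^-|\,p^{-\nu^n}$. By Lemma \ref{Cond} the expected number of $\Theta\in{\cal H}$ that kill all $r_i$ is therefore at most
\Eq\begin{equation}\label{Expect}
|B^-|^d\cdot\bigl(|B^-|\,p^{-\nu^n}\bigr)^{-d}\ =\ p^{d\nu^n}.
\end{equation}
This cancellation is where we use that there are as many relations as generators.

On the other hand, $B^+$ acts by conjugation on the set of these~$\Theta$. By (ii) every orbit has at least $|(E_{n-e}^q)^+|$ elements. Now $\varsigma$ either interchanges the first factor with another one or acts on it as $1$ or as~$\sigma$. In each case $|(E_{n-e}^q)^+|\ge|E_{n-e}^+|$. As $\sigma$ acts trivially on $D_j(E)/D_{j+1}(E)$ for even~$j$, Proposition \ref{Mild} (c) shows that $\log_p|E_{n-e}^+|\ge c\lambda_E^n/n$ for some $c>0$ and all large~$n$. By \eqref{Expect} and Markov's inequality the probability in question is thus at most $p^{d\nu^n-c\lambda_E^n/n}$, which tends to~$0$.
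\end{Proof}

\begin{Proofof}{Theorem \ref{Rigid}}
There are countably many boxes and countably many choices of $y,q,e,\nu$. For each choice, the conclusion of Lemma \ref{LargeExists} has probability $0$ by Lemma \ref{LargeRare}. Transverse groups are covered by Proposition \ref{Generic} (a).
\end{Proofof}

\begin{Cor}\label{RigidCor}
For almost every admissible~$r$ we have $\Aut(G)=\Comm(G)=\hat G$, and an open subgroup of $G$ is a quotient of another only if the two are conjugate in~$\hat G$.
\end{Cor}

\section{Free subgroups}
\label{FreeSec}

Let $r$ be admissible and let $\lambda$ be the growth rate of~$G$. We call a subgroup $S<G$ \emph{small} if $h_S(t)$ converges for some $t>1/\lambda$.

\begin{Thm}\label{Free}
For almost every admissible tuple~$r$, and in particular for $\mu_\infty$-almost every transverse group~$G$, every finitely generated small subgroup of $G$ is a free pro-$p$-group.
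\end{Thm}

Again we fix a box. For every $s\ge1$ and every large odd $e$ we fix odd auxiliary elements $w_1,\ldots,w_s$ of degree~$e$. Let $N$ be their normal closure in~$F$, and put
$$E:=F/RN,\qquad W_n:=\Lambda_E/\Fm_E^n,\qquad Q_n:=E/D_{n+e}(E).$$
The algebra $W_n$ is a quotient of $\BF_p[Q_n]$ and the direct sum of its eigenspaces $W_n^\pm$ under~$\sigma$. By Propositions \ref{Growth} and \ref{Mild}, its dimension lies between two positive multiples of~$\lambda_E^n$, whereas $\log|Q_n|=O(\lambda_E^n/n)$. Thus
\Eq\begin{equation}\label{Gain}
\log|Q_n|\ =\ o(\dim W_n).
\end{equation}
For a subgroup $S$ of $G$ or $Q_n$ and an element $c$ of $\Lambda_G$ or~$W_n$, let $\rho_n(S,c)$ denote the dimension of the image of $cW_n^+$ in the right $W_n$-module $A_n:=W_n/\Fm_SW_n$.

\begin{Lem}\label{Rank}
Let $S<G$ be small and $c\in\Lambda_G\setminus\Fm_S\Lambda_G$. Then there is $\gamma>0$ such that for every~$s$ and all sufficiently large odd~$e$, we have $\rho_n(S,c)\ge\gamma\dim W_n$ for infinitely many~$n$.
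\end{Lem}

\begin{Proof}
Since $1/\lambda$ is a simple root of~$P$, there is $t_0$ with $1/\lambda<t_0<1$ such that $P(t_0)<0$ and $h_S(t_0)<\infty$. Also there is an open subgroup $U\supset S$ with $c\notin\Fm_U\Lambda_G$. Let $j$ be the degree of the polynomial $h_{U\backslash G}$. Given~$s$, take $e$ so large that $U$ contains the image of $N$ and $P(t_0)+st_0^e<0$. The latter implies that $1/\lambda_E<t_0$. Let $\bar S\subset\bar U$ be the images in~$E$, and note that $h_{\bar U\backslash E}=h_{U\backslash G}$.

Let $\pi\colon\Lambda_E\to\Lambda_{\bar U}$ be the projection that kills the complement of $\bar U$ in~$E$. This is a homomorphism of $\Lambda_{\bar U}$-bimodules. It maps $\Fm_S\Lambda_E$ into itself, and by \eqref{PBW} it maps $\Fm_E^{n+j}$ into~$\Fm_E^n$. So it induces a map $A_{n+j}\to A_n$. By the choice of $U$ there is $g\in E$ such that $\pi(cg)$ has non-zero augmentation and is thus a unit. Hence $\pi(c\Lambda_E)=\Lambda_{\bar U}$. As $[G:U]$ right translates of $\Lambda_{\bar U}$ span~$A_n$, the image of $cW_{n+j}$ in $A_{n+j}$ has dimension at least $\dim A_n/[G:U]$.

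Next, $W_n$ is generated by the elements $x_i-x_i^{-1}\in W_n^-$, so that $W_n^-=\sum_iW_n^+(x_i-x_i^{-1})$. It follows that
$$\rho_{n+j}(S,c)\ \ge\ \frac{\dim A_n}{(d+1)[G:U]}.$$
By \eqref{Jennings} we have $\sum\dim A_n\,t^n=h_{\bar S}(t)^{-1}\sum\dim W_n\,t^n$. The partial sums of the coefficients of $h_{\bar S}$ are at most those of~$h_S$, so $h_{\bar S}(t)\le h_S(t_0)$ for $0<t\le t_0$. For $1/d\le t<1/\lambda_E$ we conclude that
$$\sum_n\rho_n(S,c)\,t^n\ \ge\ 2\gamma\sum_n\dim W_n\,t^n,\qquad\hbox{where}\quad 2\gamma:=\frac{d^{-j}}{(d+1)[G:U]\,h_S(t_0)}.$$
Here $\gamma$ is independent of $s$ and~$e$. The right hand side tends to infinity for $t\to1/\lambda_E$, and the lemma follows.
\end{Proof}

Now condition on $r$ modulo~$N$, and choose measurably a tuple $r^0$ in the box with the same classes modulo~$N$. Let $R_n$ be the kernel of $F\to Q_n$. By Proposition \ref{Mild} (b) the relation module of $E$ has the basis $(r^0,w_1,\ldots,w_s)$, and the last $s$ coordinates induce an $F$-equivariant homomorphism
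$$\theta\colon\ R_n=RN\,D_{n+e}(F)\longrightarrow W_n^s$$
that is trivial on $D_{n+e}(F)$. It maps $N$ onto~$W_n^s$. As the basis is odd, $\theta$ is $\sigma$-equivariant if we let $\sigma$ act on $W_n^s$ by~$-\sigma$. Lemma \ref{Cond} for $F\to F/\ker\theta$ therefore shows:
\Eq\begin{equation}\label{Uniform}
\hbox{The vectors $\theta(r_1),\ldots,\theta(r_d)$ are independent and uniformly distributed in $(W_n^+)^s$.}
\end{equation}
For any subgroup $S<Q_n$, the sequence \eqref{Hopf} for its preimage in $F$ and the map $\theta$ give a homomorphism $H_2(S)\to(W_n/\Fm_SW_n)^s$. Let $T(S)$ be its image.

\begin{Lem}\label{NoCycles}
Fix $k\ge1$. Almost surely, for all large~$n$, there is no subgroup $S<Q_n$ with $k$ generators together with elements $c_1,\ldots,c_d\in W_n$ such that
$$\max_i\,s\cdot\rho_n(S,c_i)\ \ge\ (d+1)\dim W_n\qquad\hbox{and}\qquad\sum_ic_i\,\theta(r_i)\ \in\ T(S).$$
\end{Lem}

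\begin{Proof}
Fix $S$ and the $c_i$ satisfying the first condition. By \eqref{Uniform} the sum is uniformly distributed in a subspace of $(W_n/\Fm_SW_n)^s$ of dimension at least $(d+1)\dim W_n$. By \eqref{H2} we have $|T(S)|\le|Q_n|^{k+1}$. There are at most $|Q_n|^k\,|W_n|^d$ choices for $S$ and the~$c_i$. So the probability that such data exist is at most $|Q_n|^{2k+1}/|W_n|$. By \eqref{Gain} this is summable over~$n$, and the Borel-Cantelli lemma applies.
\end{Proof}

\begin{Proofof}{Theorem \ref{Free}}
Almost every $r$ in the box satisfies the conclusion of Lemma \ref{NoCycles} for all $s,e,k$. Suppose that for such an $r$ some small subgroup $S<G$ with $k$ generators is not free. Then $H_2(S)\ne0$. Apply \eqref{Hopf} to the preimage $\tilde S$ of $S$ in~$F$. We obtain an element $f\in R\cap\Fr(\tilde S)$ with non-zero class in
$$R/\Fr(R)[\tilde S,R]\ \cong\ (\Lambda_G/\Fm_S\Lambda_G)^d.$$
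In other words, the coordinates $c_1,\ldots,c_d\in\Lambda_G$ of $f$ in the basis $r$ of $R/\Fr(R)$ do not all lie in $\Fm_S\Lambda_G$. Take $\gamma$ from Lemma \ref{Rank} for one such coordinate. Choose $s\ge(d+1)/\gamma$ and then a large odd~$e$.

Let $S_n$ be the image of $S$ in~$Q_n$. Then $S_n$ and the $c_i$ satisfy the first condition of Lemma \ref{NoCycles} for infinitely many~$n$. Moreover $f$ lies in $R_n$ and in the Frattini subgroup of the preimage of~$S_n$. By \eqref{Hopf} the class of $\theta(f)=\sum c_i\theta(r_i)$ therefore lies in $T(S_n)$ for all~$n$. This is a contradiction.
\end{Proofof}

\begin{Cor}\label{FreeCor}
For $d\ge3$ and almost every admissible~$r$ we have:
\begin{enumerate}
\item[(a)] Any elements $g_i\in D_{n_i}(G)$ for $1\le i\le k$ with $\sum\lambda^{-n_i}<1$ generate a free pro-$p$-group.
\item[(b)] Every proper subgroup generated by at most $d$ elements is free.
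\item[(c)] Any two non-commuting elements generate a free pro-$p$-group of rank~$2$. Every subgroup is procyclic or contains such a group.
\item[(d)] The centralizer of every non-trivial element is procyclic.
\item[(e)] Every non-trivial endomorphism of $G$ is conjugation by an element of~$\hat G$.
\end{enumerate}
\end{Cor}

\begin{Proof}
Let $S$ be the subgroup in (a). Then $\Lambda_S/(\Lambda_S\cap\Fm_G^n)$ is spanned by the words in the $g_i-1$ of total weight $<n$, where $g_i-1$ has weight~$n_i$. Hence $h_S(t)\le(1-\sum t^{n_i})^{-1}$ as long as $\sum t^{n_i}<1$, and $S$ is small.

In (b) the subgroup does not generate $G/\Fr(G)$, so it has $d$ generators one of which lies in $D_2(G)$. Put $\tau:=1/\lambda$. On the interval $[0,1]$ we have $P(t)\le1-dt+dt^3$, and the right hand side is negative at $t=6/(5d)$. Thus $\tau<6/(5d)$, which implies $\tau+d\tau^2<1$. Since $d\tau\le1+d\tau^3$, we get
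$$(d-1)\tau+\tau^2\ \le\ 1-\tau(1-\tau-d\tau^2)\ <\ 1,$$
and (a) applies.

A pro-$p$-group that is not procyclic contains two elements that are independent in its Frattini quotient. Thus (b) implies (c). For (d), any two elements centralizing $g\ne1$ generate together with $g$ a subgroup with non-trivial center. It is proper by Proposition \ref{Tight} (a), hence free by (b), and hence procyclic.

For (e), the abelianization of $G$ is almost surely finite by \cite[Thm.\,11.4]{PR}, so $G$ has no non-trivial free quotient. By (b) every non-trivial endomorphism is therefore surjective, and Theorem \ref{Rigid} applies.
\end{Proof}

\section{$p$-Tower groups}
\label{pTG}

Let $K$ be an imaginary quadratic field of $p$-class rank $d\ge3$. Transversality is an open and closed condition on $\Sch_d$. By Proposition \ref{Generic}, the heuristic of \cite[\S12]{PR} therefore predicts that $G_K$ is transverse for a proportion $1-O(1/p)$ of these fields. This is consistent with Vogel's computations for $p=5$ and $7$ quoted in the introduction. For $p=3$ the condition is much more restrictive, and his criterion applies to $505$ of the $12\,750$ fields in the same range.

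\medskip
Suppose that $G_K$ has the properties in Theorem \ref{Rigid} and Corollary \ref{FreeCor}, and let $L,L'$ be number fields in~$K_p$. Then every surjection $\Gal(K_p/L)\to\Gal(K_p/L')$ is an isomorphism, induced by a unique field automorphism of $K_p$ that carries $L$ to~$L'$. When $L$ contains~$K$, the group $\Gal(K_p/L)$ is the $p$-tower group of~$L$. So non-isomorphic layers have non-isomorphic $p$-tower groups, and the outer automorphism group of the $p$-tower group of $L$ is $\Aut(L)$. Moreover $K_p$ is not a $\BZ_p^2$-extension of any subfield, nor a $p$-adic Lie extension of any dimension $>1$.

\medskip
As Pink and Rubio stress, there are only countably many fields, and the heuristic makes direct predictions only for open and closed subsets of $\Sch$. Our results have consequences of that kind too. For example, for $j\ge i\ge4$ let $Z_{i,j}\subset\Sch_d$ be the set of transverse groups $G$ for which some automorphism of $G/D_j(G)$ induces an automorphism of $G/D_i(G)$ that does not come from~$\hat G$. This set is open and closed.

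\begin{Prop}\label{FiniteLevel}
For fixed $d\ge3$ and $i\ge4$ we have $\mu_\infty(Z_{i,j})\to0$ for $j\to\infty$.
\end{Prop}

\begin{Proof}
The sets $Z_{i,j}$ decrease with~$j$. By compactness, a group in their intersection has an automorphism that does not come from~$\hat G$. So the intersection has measure $0$ by Theorem \ref{Rigid}.
\end{Proof}

We do not know whether Theorems \ref{Rigid} and \ref{Free} extend to almost all groups of rank $d\ge3$. The first thing one would need is a substitute for Proposition \ref{Tight} (c). We also do not know whether almost surely every finitely generated subgroup of infinite index is free.

\end{document}
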